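\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=2cm]{geometry}

\title{Outer functors via conjugation invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Functors on free groups; analytic functor; outer functor; Lie operad; PROP}
\subjclass[2020]{18A25, 18M70, 18M85, 17B01}

\newtheorem{THM}{Theorem}
\newtheorem{COR}[THM]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}

\renewcommand{\phi}{\varphi}
\newcommand{\kring}{\Bbbk}
\newcommand{\nat}{\mathbb{N}}
\newcommand{\sym}{\mathfrak{S}}
\newcommand{\gr}{\mathbf{gr}}
\newcommand{\op}{^\mathrm{op}}
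\newcommand{\f}{\mathcal{F}}
\newcommand{\lie}{\mathfrak{Lie}}
\newcommand{\uass}{\mathfrak{Ass}^u}
\newcommand{\cat}{\mathbf{Cat}\hspace{1pt}}
\newcommand{\flie}{\f_{\lie}}
\newcommand{\fan}{\f_\omega(\gr\op;\kring)}
\newcommand{\foutan}{\f^{\mathrm{Out}}_\omega(\gr\op;\kring)}
\newcommand{\fg}{\mathsf{F}}
\newcommand{\inn}{\mathrm{Inn}}
\newcommand{\env}{\mathbb{U}}
\newcommand{\g}{\mathfrak{g}}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
In characteristic zero, analytic contravariant functors on finitely-generated free groups are equivalent to representations of the PROP of the Lie operad. Powell proved that such a functor is outer (inner automorphisms act trivially) exactly when certain sums of brackets $\mu(n)$ annihilate the corresponding representation.

A short, elementary proof of this theorem is given. The invariants of inner automorphisms form a subfunctor, so it is enough to examine generators; on the canonical generators, conjugation by a basis element differs from the identity by $\mu(n)$ alone. The argument also identifies the largest outer subfunctor of any analytic functor.
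\end{abstract}

\maketitle

\section{Introduction}

This note concerns {\em outer functors} on the opposite of the category $\gr$ of finitely-generated free groups. These are the functors $F$ from $\gr\op$ to $\kring$-vector spaces such that $\inn(G)$ acts trivially on $F(G)$ for every $G$. Powell and Vespa \cite{PV} introduced outer functors in order to study higher Hochschild homology. Further examples are built from Jacobi diagrams, as in the work of Katada \cite{Kat} and Vespa \cite{Ves}.

Suppose that $\kring$ has characteristic zero. In \cite{P_analytic}, Powell constructs an equivalence, written here
\[
\env : \flie \stackrel{\simeq}{\longrightarrow} \fan,
\]
from left modules over the PROP $\cat\lie$ of the Lie operad to analytic functors on $\gr\op$. Let $\mu(n) \in \cat\lie(n+1,n)$ be the operation
\[
y_1 \otimes \cdots \otimes y_{n+1} \ \longmapsto\ \sum_{i=1}^n y_1 \otimes \cdots \otimes [y_i,y_{n+1}] \otimes \cdots \otimes y_n ,
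\]
and let $\flie^\mu \subset \flie$ be the full subcategory of modules on which every $\mu(n)$ acts by zero. Our purpose is to give a simpler proof of the main result of \cite{P_outer}, which is stated there for $\kring=\mathbb{Q}$.

\begin{THM}[Theorem \ref{thm:main}]
\label{THM:main}
The functor $\env$ restricts to an equivalence between $\flie^\mu$ and the category $\foutan$ of analytic outer functors.
\end{THM}

The proof in \cite[Section 7]{P_outer} determines the effect of conjugation on the whole of $\env M$. It starts from a criterion of \cite{PV}, by which a functor is outer when a transformation $\overline{\rho}$, defined on its reduced shift, vanishes. On the Lie side, the $\mu(n)$ are shown to form a natural transformation $\widetilde{\mu}$, defined on a second shift functor. Both shifts are then described by convolution products of bimodules. This allows $\overline{\rho}$ and $\widetilde{\mu}$ to be identified with adjoint actions, of the augmentation ideal of $U\lie$ and of $\lie$ respectively, whose images are finally compared.

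None of these steps is needed if one asks instead which {\em elements} are invariant. For any functor on $\gr\op$, the $\inn$-invariant elements form a subfunctor, so being outer can be tested on generators. The functor $\env M$ is generated by embedded copies $\iota : M(n) \hookrightarrow \env M(\fg_n)$ of the values of $M$. On these, conjugation has no higher order terms:
\begin{equation}
\label{eqn:intro}
c^*\iota(m) - \iota(m) = p^*\iota(\mu(n)\, m), \qquad m \in M(n+1),
\end{equation}
where $c$ is conjugation by the last generator of the free group $\fg_{n+1}$ and $p : \fg_{n+1} \to \fg_n$ kills that generator. Since $p^*$ is injective, this one identity gives both implications. The only result used without proof is the equivalence of \cite{P_analytic}, to which the statement itself refers (see also Remark \ref{rem:pbw}).

The method gives a little more. The left adjoint to $\flie^\mu \subset \flie$ is described in \cite{P_outer}; here we obtain the right adjoint.

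\begin{COR}[Corollary \ref{cor:right_adjoint}]
For $M$ in $\flie$, the largest outer subfunctor of $\env M$ is $\env(M_\mu)$, where $M_\mu(0)=M(0)$ and $M_\mu(n+1)$ is the largest $\sym_{n+1}$-stable subspace of the kernel of $\mu(n) : M(n+1) \to M(n)$.
\end{COR}

Several ingredients come from earlier work. The operations $\mu(n)$ and their interpretation as infinitesimal conjugation are due to Powell \cite{P_outer}. Lemma \ref{lem:invariants} is the familiar naturality of conjugation, which underlies the adjoints to the inclusion of outer functors constructed in \cite{PV}. The generators $\iota(m)$ are implicit in the adjunction of \cite{P_analytic}; they are related to the primitive functors of Kim and Vespa \cite{KV} and to Kim's approach to that adjunction through eigenrings \cite{Kim}. The outer property has also been analysed directly for Jacobi diagrams \cite{Kat} and for exponential functors \cite{KV}. The contribution of this note is the reduction of Theorem \ref{THM:main} to (\ref{eqn:intro}).

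\subsection{Notation}
We write
\begin{itemize}
\item[] $\kring$ for a field of characteristic zero;
\item[] $\nat$ for the non-negative integers and $\sym_n$ for the symmetric group on $n$ letters;
\item[] $\fg_n$ for the free group on $x_1,\ldots,x_n$, on which $\sigma \in \sym_n$ acts by $x_i \mapsto x_{\sigma(i)}$;
\item[] $c_g$ for the inner automorphism $h \mapsto g^{-1}hg$;
\item[] $\phi^* : F(H) \to F(G)$ for the map induced by a homomorphism $\phi : G \to H$, when $F$ is a functor on $\gr\op$.
\end{itemize}

\section{Analytic functors and the statement of the theorem}

This section contains only recollections. The constructions of \cite{P_analytic,P_outer} are written out in terms of words, and the theorem is stated.

\subsection{The category $\flie^\mu$}

Let $T_n$ be the free unital associative algebra on $y_1,\ldots,y_n$, and let $L_n \subset T_n$ be the free Lie algebra on these letters. Tensors in $T_n^{\otimes r}$ are written $h_1|\cdots|h_r$. The morphisms of the PROPs associated to the operads $\lie$ and $\uass$ are the multilinear parts
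\[
\cat\lie(n,r) \subset L_n^{\otimes r}, \qquad \cat\uass(n,r) \subset T_n^{\otimes r}.
\]
Thus $\cat\uass(n,r)$ has as basis the lists $w_1|\cdots|w_r$ of (possibly empty) words in which each $y_j$ appears exactly once in total. The composite $a \circ (b_1|\cdots|b_n)$ is obtained by substituting $b_j$ for $y_j$ in $a$. The identity of the object $n$ and its permutations are
\[
e_n := y_1|\cdots|y_n, \qquad e_\sigma := y_{\sigma(1)}|\cdots|y_{\sigma(n)} \quad (\sigma \in \sym_n).
\]

The objects of $\flie$ are the $\kring$-linear functors $M$ from $\cat\lie$ to $\kring$-vector spaces. The image of $m \in M(n)$ under $\xi \in \cat\lie(n,r)$ is written $\xi m \in M(r)$.

\begin{defn}
For $n \in \nat$, set
\[
\mu(n) := \sum_{i=1}^n y_1|\cdots|[y_i,y_{n+1}]|\cdots|y_n \ \in\ \cat\lie(n+1,n).
\]
The full subcategory $\flie^\mu \subset \flie$ consists of those $M$ such that $\mu(n)m=0$ for all $n \in \nat$ and $m \in M(n+1)$.
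\end{defn}

This is the condition $\widetilde{\mu}_M=0$ of \cite{P_outer}, since the components of $\widetilde{\mu}_M$ are by definition the maps $m \mapsto \mu(n)m$.

\subsection{The functor $\env$}

Give $T_n$ the cocommutative Hopf algebra structure for which the $y_j$ are primitive. The associated exponential functor on $\gr\op$ sends $\fg_r$ to $T_n^{\otimes r}$. For $\phi : \fg_r \to \fg_s$, the element $\phi^*(h_1|\cdots|h_s)$ is read off from the list of words $\phi(x_1)|\cdots|\phi(x_r)$. One distributes $h_j$ over the occurrences of $x_j^{\pm1}$ by the iterated coproduct (the counit, if there is no occurrence), applies the antipode at each occurrence of $x_j^{-1}$, and multiplies along each word.

These maps preserve multilinear parts. They also commute with substitution of Lie elements, because Lie elements are primitive. Hence $\cat\uass$ is a left $\kring\gr\op$, right $\cat\lie$ bimodule. It is denoted ${}_\Delta\cat\uass$ in \cite{P_analytic} and $\Phi(U\lie)$ in \cite{P_outer}.

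The iterated coproduct of $y_j$ is $\sum 1|\cdots|y_j|\cdots|1$, its antipode is $-y_j$ and its counit is $0$. On the element $e_n$, the definition therefore reads as follows, for $\phi : \fg_r \to \fg_n$:
\begin{equation}
\label{eqn:rule}
\parbox{0.85\textwidth}{\em In the list $\phi(x_1)|\cdots|\phi(x_r)$, select one occurrence of $x_j^{\pm 1}$ for each $j$. Replace each selected letter $x_j^{\pm1}$ by $\pm y_j$ and all other letters by $1$. The sum over all selections is $\phi^* e_n$.}
\end{equation}

\begin{nota}
For $M$ in $\flie$, write $\env M := \cat\uass \otimes_{\cat\lie} M$. Explicitly,
\[
\env M(\fg_r) = \Big( \bigoplus_{n \in \nat} \cat\uass(n,r) \otimes M(n) \Big) \Big/ \big\langle (a \circ \xi) \otimes m - a \otimes \xi m \big\rangle ,
\]
where $\xi$ runs over the morphisms of $\cat\lie$, and $\phi^*(a \otimes m) = (\phi^* a) \otimes m$.
\end{nota}

A functor on $\gr\op$ is {\em polynomial} if it is killed by some iterate of the exact functor $F \mapsto F(- \star \mathbb{Z})/F$. It is {\em analytic} if it is the union of its polynomial subfunctors. The analytic functors form a full subcategory $\fan$, which is stable under passage to subfunctors.

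\begin{thm}[{\cite[Theorem 9.19]{P_analytic}}]
\label{thm:equivalence}
The construction $M \mapsto \env M$ is an equivalence of categories $\flie \to \fan$.
\end{thm}

\subsection{The statement}

The following result of \cite{P_outer} is proved in Section \ref{sect:proof}.

\begin{thm}
\label{thm:main}
For $M$ in $\flie$, the functor $\env M$ is outer if and only if $M$ lies in $\flie^\mu$. Consequently, $\env$ restricts to an equivalence $\flie^\mu \simeq \foutan$.
\end{thm}

\section{The proof of Theorem \ref{thm:main}}
\label{sect:proof}

We first reduce to generators and then conjugate them. An object $M$ of $\flie$ is fixed throughout.

\subsection{Reduction to generators}

\begin{lem}
\label{lem:invariants}
For any functor $F$ on $\gr\op$, the subspaces $F^{\inn}(G) := F(G)^{\inn(G)}$ form a subfunctor. In particular, a functor generated by $\inn$-invariant elements is outer.
\end{lem}

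\begin{proof}
For $\phi : G \to H$ and $g \in G$, one has $\phi \circ c_g = c_{\phi(g)} \circ \phi$, so that
\begin{equation}
\label{eqn:natural}
c_g^*\, \phi^* = \phi^* c_{\phi(g)}^* .
\end{equation}
Hence $\phi^*$ carries $F^{\inn}(H)$ into $F^{\inn}(G)$.
\end{proof}

\begin{nota}
For $n \in \nat$, define $\iota : M(n) \to \env M(\fg_n)$ by $\iota(m) := e_n \otimes m$.
\end{nota}

The relations defining $\env M$ give, for $\xi \in \cat\lie(n,r)$ and $m \in M(n)$,
\begin{equation}
\label{eqn:absorb}
\xi \otimes m = \iota(\xi m).
\end{equation}

\begin{lem}
\label{lem:generators}
The maps $\iota$ are injective and their images generate the functor $\env M$.
\end{lem}

\begin{proof}
For a basis element $a = w_1|\cdots|w_r$ of $\cat\uass(n,r)$, let $\phi_a : \fg_r \to \fg_n$ send $x_i$ to $w_i(x_1,\ldots,x_n)$. There is just one selection in (\ref{eqn:rule}), so $\phi_a^* e_n = a$. Thus $a \otimes m = \phi_a^*\iota(m)$, which proves generation.

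If $\iota(m)=0$, the same formula gives $a \otimes m = 0$ for all $a$. The morphism $f : \cat\lie(n,-) \to M$, $\xi \mapsto \xi m$, then satisfies $(\env f)(b \otimes \xi) = (b \circ \xi) \otimes m = 0$ for all $b$ and $\xi$. Since $\env$ is faithful, $f=0$, and so $m = f(e_n) = 0$.
\end{proof}

\subsection{Comparing conjugation and $\mu$}

\begin{prop}
\label{prop:key}
Let $n \in \nat$ and $m \in M(n+1)$. Let $p : \fg_{n+1} \to \fg_n$ be the retraction that kills $x_{n+1}$. Then
\begin{equation}
\label{eqn:key}
c_{x_{n+1}}^*\iota(m) - \iota(m) = p^*\iota(\mu(n)m).
\end{equation}
Moreover, $\iota(m)$ is $\inn(\fg_{n+1})$-invariant if and only if $\mu(n)e_\sigma m = 0$ for all $\sigma \in \sym_{n+1}$.
\end{prop}

\begin{proof}
Write $x = x_{n+1}$ and $y = y_{n+1}$. The list of words attached to $c_x$ is
\[
x^{-1}x_1x \ |\ \cdots\ |\ x^{-1}x_nx \ |\ x .
\]
Each of $x_1,\ldots,x_n$ occurs once, so a selection in (\ref{eqn:rule}) is the choice of one occurrence of $x^{\pm1}$. The last word contributes $e_{n+1}$. For $i \leq n$, the two occurrences in the $i$th word together contribute $y_1|\cdots|(y_iy-yy_i)|\cdots|y_n|1$. As $p^*$ appends a tensor factor $1$, this says that
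\[
c_x^*\, e_{n+1} = e_{n+1} + p^*\mu(n).
\]
Tensoring with $m$ and using (\ref{eqn:absorb}) gives (\ref{eqn:key}).

The map $p^*$ is injective, because $p$ has a section, and $\iota$ is injective by Lemma \ref{lem:generators}. So $c_x^*$ fixes $\iota(m)$ if and only if $\mu(n)m=0$. Now let $\sigma \in \sym_{n+1}$. By (\ref{eqn:natural}), $c_{\sigma(x)}^*$ fixes $\iota(m)$ if and only if $c_x^*$ fixes $\sigma^*\iota(m) = e_\sigma \otimes m = \iota(e_\sigma m)$, that is, if and only if $\mu(n)e_\sigma m=0$. The automorphisms $c_{\sigma(x)}$ generate $\inn(\fg_{n+1})$, whence the second assertion.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemmas \ref{lem:invariants} and \ref{lem:generators}, $\env M$ is outer if and only if every $\iota(m)$ is $\inn$-invariant. This is automatic for $m \in M(0)$. By Proposition \ref{prop:key}, it holds for all $m \in M(n+1)$ if and only if $\mu(n)$ annihilates $M(n+1)$. This proves the first assertion, and the second follows by Theorem \ref{thm:equivalence}.
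\end{proof}

\begin{rem}
\label{rem:pbw}
The first assertion used Theorem \ref{thm:equivalence} only for the injectivity of $\iota$, and the classical Poincar\'e--Birkhoff--Witt theorem can be used there instead. That theorem states that symmetrization $S(\g) \to U\g$ is a linear isomorphism, natural in the Lie algebra $\g$ (see \cite[Appendix B]{Qui}). It provides a natural retraction $\pi : U\g \to \g$. For $T_n = UL_n$, naturality implies that $\pi$ preserves multidegrees and commutes with substitution of Lie elements. Hence $a \otimes m \mapsto \pi^{\otimes r}(a)\, m$ is a well-defined map $\env M(\fg_r) \to M(r)$, and it is left inverse to $\iota$.
\end{rem}

\section{The largest outer subfunctor}

This section records a consequence of the fact that Proposition \ref{prop:key} applies to individual elements. By Lemma \ref{lem:invariants}, $F^{\inn}$ is the largest outer subfunctor of $F$, and any morphism from an outer functor to $F$ factors through it.

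\begin{nota}
For $M$ in $\flie$, set $M_\mu(0) := M(0)$ and, for $n \in \nat$,
\[
M_\mu(n+1) := \{ m \in M(n+1) \ : \ \mu(n)e_\sigma m = 0 \text{ for all } \sigma \in \sym_{n+1} \}.
\]
\end{nota}

\begin{cor}
\label{cor:right_adjoint}
The subspaces $M_\mu(n)$ form a submodule of $M$, and its inclusion induces $\env(M_\mu) \cong (\env M)^{\inn}$. The functor $M \mapsto M_\mu$ is right adjoint to the inclusion $\flie^\mu \subset \flie$.
\end{cor}

\begin{proof}
The subfunctor $(\env M)^{\inn}$ is analytic. By Theorem \ref{thm:equivalence}, it therefore equals $\env N$ for a submodule $N \subset M$, and $\env(M/N) = \env M/\env N$. Apply Lemma \ref{lem:generators} to $M/N$: an element $m \in M(n)$ lies in $N(n)$ exactly when $\iota(m)$ lies in $\env N(\fg_n)$, that is, when $\iota(m)$ is $\inn(\fg_n)$-invariant. Proposition \ref{prop:key} then gives $N = M_\mu$. The adjunction follows from Theorem \ref{thm:main} and the factorization property of $F^{\inn}$.
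\end{proof}

\end{document}
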